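# Sharp rates of infinitesimal splitting along Alberti representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Eriksson-Bique proved that a doubling subset of $\mathbb R^n$ with $k$ independent Alberti representations has tangents of the form $Z\times\mathbb R^k$ almost everywhere. We determine how fast the splitting occurs, in Euclidean and in Hilbert space. For arbitrary measures, the Wasserstein distances $\alpha$ to product measures at dyadic scales satisfy $\sum\alpha^2/\log(e/\alpha)<\infty$ almost everywhere. For Ahlfors $s$-regular sets with $s>1$, the Hausdorff distances $\beta$ to product sets satisfy $\sum\beta^p<\infty$ for $p\ge s+1$ if $k=1$, and for $p>s$ if $k\ge2$. The gauge and both ranges are optimal.

## 1. Introduction

Throughout, $H$ is a separable real Hilbert space, and $X\subset H$ is closed and doubling as a metric space. Every closed subset of $\mathbb R^n$ qualifies. Balls are closed. Measures are Borel and finite on bounded sets.

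We use the definitions of [DE]. A *fragment* is a bi-Lipschitz map $\gamma$ into $X$ from a compact subset of $\mathbb R$ of positive measure. An *Alberti representation* of $\mu$ is a decomposition $\mu=\int\nu_\gamma\,dP(\gamma)$, where $P$ is a probability measure on fragments and $\nu_\gamma\ll\mathcal H^1|_{\operatorname{im}\gamma}$. Representations with measures $P_1,\dots,P_k$ are *independent* if there are a Lipschitz map $\phi:X\to\mathbb R^N$ and cones $C_i=\{v\ne0:v\cdot w_i\ge t_i|v|\}$ such that:

- $(\phi\circ\gamma)'\in C_i$ almost everywhere, for $P_i$-a.e. $\gamma$;
- any vectors $v_1\in C_1,\dots,v_k\in C_k$ are linearly independent.

### Previous results

David and Eriksson-Bique [DE, Theorem 1.2] proved the following. Suppose $X\subset\mathbb R^n$ supports a doubling measure $\mu_0$, and $\mu\ll\mu_0$ has $k$ independent Alberti representations. Then for $\mu$-a.e. $x$ there is a $k$-plane $V$ such that every tangent of $X$ at $x$ is a product $Z\times V$. They asked about tangent measures and about infinite-dimensional targets.

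Del Nin and Merlo [DM] proved that the tangent measures of any Radon measure on $\mathbb R^n$ split along its decomposability bundle [AM]. Caamaño, Eriksson-Bique and Soultanis [CES] obtained infinitesimal splitting in Banach spaces with the Radon–Nikodym property, as a step towards their rectifiability theorem. These results give no rate. Merlo [M] proved approximate product structure at a fixed accuracy for suitable cubes of Ahlfors regular measures.

To my knowledge, summable rates were known only in the rectifiable case, where the model is a single plane. That theory goes back to Jones [J]. In particular, the Wasserstein coefficients of a rectifiable measure are square summable almost everywhere [T, ATT].

### New results

For a finite-dimensional subspace $V\subset H$ and $x\in\operatorname{spt}\mu_0$, put
$$
\alpha_{\mu_0}(x,r,V)=\inf_\nu\ \sup_\varphi\ \frac{\left|\int\varphi\,d\mu_0-\int\varphi\,d\nu\right|}{r\,\mu_0(B(x,50r))}.
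$$
Here $\nu$ ranges over measures invariant under translation by $V$. The function $\varphi$ ranges over *admissible* functions: those that are $1$-Lipschitz and vanish outside $B(x,r)$. For $x\in X$, put
$$
\beta_X(x,r,V)=\inf_Y\frac1r\max\Big\{\sup_{X\cap B(x,r)}\operatorname{dist}(\cdot,Y),\ \sup_{Y\cap B(x,r)}\operatorname{dist}(\cdot,X)\Big\},
$$
where $Y$ ranges over products $Z\times V$ with $Z\subset V^\perp$. Both numbers are at most $1$. Write $\alpha^k(x,r)$ and $\beta^k(x,r)$ for their infima over all $k$-dimensional $V$. Let
$$
\Psi(t)=\frac{t^2}{\log(e/t)},\qquad \Psi(0)=0.
$$

**Theorem A.** Let $\mu\ll\mu_0$ be measures on $X$, not assumed doubling, and suppose $\mu$ has $k\ge1$ independent Alberti representations. For $\mu$-a.e. $x$ there are $k$-dimensional subspaces $V_m(x)$, converging to a $k$-dimensional subspace $V(x)$, such that
$$
\sum_{m\ge0}\Psi\big(\alpha_{\mu_0}(x,2^{-m},V_m(x))\big)<\infty .
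$$

**Theorem B.** Suppose in addition that, for some $s\ge k$,
$$
0<\mu_0(B(y,r))\le C(r/\rho)^s\mu_0(B(y,\rho))\qquad(y\in X,\ 0<\rho\le r).\tag{1}
$$
Then, with the same subspaces,
$$
\sum_{m\ge0}\beta_X(x,2^{-m},V_m(x))^p<\infty\quad\text{for $\mu$-a.e. }x
$$
in each of the following cases:

1. $k=1$, $s>1$ and $p\ge s+1$;
2. $k\ge2$ and $p>s$.

**Theorem C.** In each case below there is a compactly supported Ahlfors regular measure $\mu=\mu_0$ on a Euclidean space, with support $X$ and $k$ independent Alberti representations, for which the stated series diverges on a set of positive measure.

- (a) Given $k\ge1$ and a nondecreasing $\Theta\ge0$ with $\limsup_{t\to0}\Theta(t)/\Psi(t)=\infty$: the series $\sum_m\Theta(\alpha^k(x,2^{-m}))$.
- (b) Given $k=1$ and any dimension $s>1$: the series $\sum_m\beta^1(x,2^{-m})^p$, for all $0<p<s+1$.
- (c) Given $k\ge2$ and any dimension $s\ge k$: the series $\sum_m\beta^k(x,2^{-m})^s$.

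Every doubling measure on $X$ satisfies (1) for all large $s$, and an Ahlfors $s$-regular measure satisfies it with that $s$. The terms of the series tend to zero and $V_m(x)\to V(x)$. Hence every tangent set in Theorem B, and every tangent measure in Theorem A, is $V(x)$-invariant. In particular, Theorem B contains [DE, Theorem 1.2].

The hypotheses are bi-Lipschitz invariant, so the theorems constrain every bi-Lipschitz embedding of such a space into Hilbert space. By Theorem C(a), the square summability that holds for rectifiable measures is false in general, by exactly one logarithm.

The proofs use two known ideas. One is the passage from fragments to divergence-free measures [AM, DM]. The other is the estimation of Wasserstein coefficients by orthogonality [T, ATT]. The sharp gauge comes from Lemma 3, and the sharp exponents from the path estimate (10).

Constants $C,c$ may depend on the fixed data. Constants $C_x$ may also depend on $x$. None depends on the scale. Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

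## 2. Divergence-free measures

We close up fragments inside a hyperbolic filling of $X$ (compare [BP]). Let $N_j$, $j\in\mathbb Z$, be a maximal $2^{-j}$-separated subset of $X$. Identify $H$ with $H\times\{0\}\subset\tilde H=H\oplus\mathbb R$. Let $\tilde X$ be the union of $X$ and all segments from $(p,2^{-j})$ to $(q,2^{-l})$, where
$$
p\in N_j,\quad q\in N_l,\quad |j-l|\le1,\quad |p-q|\le4\cdot2^{-j}.
$$

The space $\tilde X$ is doubling. Indeed, fix a small $\varepsilon$ and a ball of radius $r$. Its points of height at most $\varepsilon r$ lie within $C\varepsilon r$ of $X$. Its other points have comparable heights and lie on boundedly many segments.

Distinct points $a,b\in X$ are joined in $\tilde X$ by a path of length at most $C|a-b|$ that meets $X$ only at its ends. To construct it, ascend through the net points nearest to $a$ up to the height $2^{-j}\in[|a-b|,2|a-b|)$, cross over, and descend to $b$. Breaking ties by a fixed enumeration makes the path a Borel function of $(a,b)$.

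**Lemma 1.** There are a finite measure $\lambda$ on $X$ with $\mu\ll\lambda$, and countably many $\tilde H$-valued measures $T_j$ of finite variation on $\tilde X$, such that:

1. $\int\nabla\psi\cdot dT_j=0$ for every Lipschitz $C^1$ function $\psi$ on $\tilde H$;
2. $T_j|_X=\tau_j\lambda$, with $\tau_j$ taking values in $H$;
3. the vectors $\tau_j(x)$ span a space of dimension at least $k$, for $\mu$-a.e. $x$.

*Proof.* Multiply $P_1+\dots+P_k$ by a positive weight to obtain a measure $P$ with
$$
\int(1+\operatorname{Lip}\gamma)\operatorname{diam}(\operatorname{dom}\gamma)\,dP<\infty.
$$
Let $\Pi$ be $P\otimes dt$ restricted to $\{t\in\operatorname{dom}\gamma\}$. Put $e(\gamma,t)=\gamma(t)$ and $\lambda=e_\#\Pi$. Then $\mu\ll\lambda$.

Choose a countable $\pi$-system of rectangles $S_j=\Gamma_j\times I_j$, with $I_j$ closed intervals, that contains the whole product space and generates its Borel sets. Define
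$$
\tau_j\lambda=e_\#(1_{S_j}\gamma'\,\Pi),\qquad \xi_j\lambda=e_\#(1_{S_j}(\phi\circ\gamma)'\,\Pi).
$$
For $\gamma\in\Gamma_j$, restrict $\gamma$ to $I_j$. Fill its gaps with the paths above, and join its last point to its first in the same way. This gives a Lipschitz loop $\bar\gamma$, possibly trivial, of length at most $C\operatorname{Lip}\gamma\cdot\operatorname{diam}(\operatorname{dom}\gamma)$. The measures $T_j=\int_{\Gamma_j}\bar\gamma_\#(\bar\gamma'\,dt)\,dP$ have the first two properties.

Let $W(x)=\operatorname{span}_j\xi_j(x)$, and let $q(x)$ be the orthogonal projection onto $W(x)^\perp$. For every $j$,
$$
\int_{S_j}q(\gamma(t))(\phi\circ\gamma)'(t)\,d\Pi=\int q\,\xi_j\,d\lambda=0.
$$
Thus $(\phi\circ\gamma)'(t)\in W(\gamma(t))$ for $\Pi$-a.e. $(\gamma,t)$. The set $\{x:W(x)\cap C_i=\emptyset\}$ therefore meets $P_i$-a.e. fragment in zero length, so it is $\mu$-null. By independence, $\dim W\ge k$ holds $\mu$-a.e.

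It remains to transfer this to the $\tau_j$. Suppose a finite sum $\sum a_j\tau_j$, with bounded Borel coefficients, vanishes $\lambda$-a.e. Extend $\phi$ to $H$. Using finite-dimensional projections and mollification, approximate it pointwise by uniformly Lipschitz $C^1$ maps $\phi_n$. For bounded Borel $h$,
$$
\sum_j\int_{S_j}(ha_j)(\gamma(t))\,(\phi_n\circ\gamma)'(t)\,d\Pi=\int h\,D\phi_n\Big(\sum_j a_j\tau_j\Big)d\lambda=0.
$$
For each $\gamma$, $(\phi_n\circ\gamma)'\to(\phi\circ\gamma)'$ weak-star in $L^\infty$, as one sees by extending $\gamma$ affinely across its gaps. Dominated convergence gives $\sum a_j\xi_j=0$ almost everywhere.

Now fix $k$ indices. Take $(a_j)$ to be a Borel unit null vector of the Gram matrix of the corresponding $\tau_j$ where that matrix is singular, and zero elsewhere. We conclude that these $\tau_j$ are independent at almost every point where the corresponding $\xi_j$ are. ∎

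It suffices to prove Theorems A and B on the set $E$ where a fixed $k$-tuple, relabelled $\tau_1,\dots,\tau_k$, is independent. Put
$$
\sigma=\mu_0+\lambda+\sum_{i=1}^k|T_i|,\qquad f=\frac{d\mu_0}{d\sigma},\qquad g_i=\frac{dT_i}{d\sigma},\qquad F=(f,g_1,\dots,g_k).
$$
Then $F$ is bounded and Hilbert-valued, and $F-(1,0,\dots,0)\in L^2(\sigma)$. We write $\langle U\rangle_B$ for the $\sigma$-average of $U$ on $B$.

## 3. Martingale estimates

We use the adjacent dyadic systems of Hytönen and Kairema [HK, Theorem 4.1], reindexed. Since $\tilde X$ is doubling, there are finitely many sequences $(\mathcal P^\iota_j)_{j\in\mathbb Z}$ of successively finer countable Borel partitions of $\tilde X$, and an integer $b\ge1$, with two properties:

- cells of $\mathcal P^\iota_j$ have diameter at most $2^{-j}$;
- each ball $\tilde X\cap B(y,100\cdot2^{-j})$ lies in a cell $Q(y,j)\in\mathcal P^\iota_{j-b}$, for some $\iota=\iota(y,j)$.

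Let $F_j^\iota$ be the conditional expectation of $F$ on $\mathcal P_j^\iota$ with respect to $\sigma$. By orthogonality,
$$
\sum_{\iota,j}\|F^\iota_j-F^\iota_{j-1}\|_{L^2(\sigma)}^2<\infty.\tag{2}
$$

For $y\in\operatorname{spt}\mu_0$, write
$$
\bar F(y,j)=\langle F\rangle_{Q(y,j)}=(\bar f,\bar g_1,\dots,\bar g_k),
$$
and let $v_i(y,j)$ be the $H$-component of $\bar g_i$. With $\iota=\iota(y,j)$ and $J\ge0$, put
$$
\Omega_J(y,j)=\sum_{l\ge0}2^{-l}\int_{B(y,10\cdot2^{-j})}|F^\iota_{j+J+l}-F^\iota_{j-b}|\,d\sigma .
$$

Call $x\in E\cap\operatorname{spt}\mu_0$ *good* if $f(x)>0$, the $g_i(x)$ are independent vectors of $H$, $F^\iota_j(x)\to F(x)$ for each $\iota$, and
$$
\sigma(B(x,10r))\le C_x\,\mu_0(B(x,50r))\qquad(0<r\le1).\tag{3}
$$
Then $\mu$-a.e. point of $E$ is good. For (3), the $5r$-covering lemma shows that the points where $(\sigma-\mu_0)(B(x,10r))>L\mu_0(B(x,50r))$ for some $r\le1$ form a set of outer $\mu_0$-measure at most $\|\sigma-\mu_0\|/L$.

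For good $x$ we have $v_i(x,m)\to g_i(x)$. For large $m$ define
$$
V_m(x)=\operatorname{span}_i v_i(x,m),\qquad V(x)=\operatorname{span}_i g_i(x).
$$
Then $V_m(x)\to V(x)$, and each unit vector of $V_m(x)$ is a combination of the $v_i(x,m)$ with coefficients bounded by $C_x$. The finitely many remaining $m$ play no role.

**Lemma 2.** Let $y\in\operatorname{spt}\mu_0$, $r=2^{-j}$ and $J\ge0$.

(a) If a vector-valued function $G$ vanishes outside $B(y,9r)$, $|G|\le1$ and $\operatorname{Lip}G\le2^J/r$, then
$$
\Big|\int G\cdot(F-\bar F(y,j))\,d\sigma\Big|\le C\,\Omega_J(y,j).
$$

(b) If $\psi\in C^1(H)$ vanishes outside $B(y,6r)$, $|\nabla\psi|\le1$ and $\operatorname{Lip}\nabla\psi\le2^J/r$, then
$$
\Big|\int\nabla\psi\cdot v_i(y,j)\,d\mu_0\Big|\le C\,\Omega_J(y,j).
$$

*Proof.* (a) On each cell of $\mathcal P^\iota_{j+J+l}$, let $G_l$ equal the value of $G$ at one point of that cell. Then $G=G_0+\sum_{l\ge1}(G_l-G_{l-1})$ uniformly on $\tilde X$. The $l$-th term is bounded by $2^{1-l}$, vanishes outside $B(y,10r)$, and is constant on cells of $\mathcal P^\iota_{j+J+l}$. Against this term we may therefore replace $F$ by $F^\iota_{j+J+l}$. Since $\bar F(y,j)=F^\iota_{j-b}$ on $B(y,10r)$, summing gives (a).

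(b) Put $\tilde\psi(z,h)=\psi(z)\chi(|h|/r)$. By Lemma 1, $\int\nabla\tilde\psi\cdot g_i\,d\sigma=0$. On $X$ we have $\nabla\tilde\psi=(\nabla\psi,0)$. Hence
$$
\int\nabla\psi\cdot v_i\,d\mu_0=\int\nabla\tilde\psi\cdot\big(\bar g_i(f-\bar f)-\bar f(g_i-\bar g_i)\big)\,d\sigma,
$$
and (a) applies. ∎

Let $\Phi(u)=u^4$ for $0\le u\le1$ and $\Phi(u)=4u-3$ for $u\ge1$. This function is convex, and $\Phi(au)\le(1+a^4)\Phi(u)$. The Burkholder–Davis–Gundy inequality [BDG] gives
$$
\mathbb E\,\Phi(|M_n-M_0|)\le C\,\mathbb E\,\Phi(S),\qquad S^2=\sum_{j=1}^n|M_j-M_{j-1}|^2,
$$
for real martingales. It also holds for Hilbert-valued ones. To see this, apply a standard Gaussian linear functional and use Jensen's inequality, noting that the resulting square function has Gaussian fourth moment at most $3S^4$.

**Lemma 3.** Fix $\iota$, and write $F_j=F_j^\iota$ and $\Delta_j=F_j-F_{j-1}$. For every $a>0$,
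$$
\sum_{m\in\mathbb Z}\sum_{n\ge1}\frac{(a2^{-n})^2}{n}\int\Phi\Big(\frac{|F_{m+n}-F_m|}{a2^{-n}}\Big)d\sigma\le C\sum_j\|\Delta_j\|^2_{L^2(\sigma)},
$$
with $C$ independent of $a$.

*Proof.* By scaling the martingale, assume $a=1$. Apply the inequality above on each cell of $\mathcal P_m^\iota$. This replaces $|F_{m+n}-F_m|$ by
$$
S_{m,n}=\Big(\sum_{m<j\le m+n}|\Delta_j|^2\Big)^{1/2}.
$$
Write $\Phi(u)=u^2\zeta(u)$, so that $\zeta(u)\le\min(u^2,4/u)$. Pointwise,
$$
\begin{aligned}
\sum_{m,n}\frac{4^{-n}}n\Phi(2^nS_{m,n})
&=\sum_j|\Delta_j|^2\sum_{n\ge1}\frac1n\sum_{m=j-n}^{j-1}\zeta(2^nS_{m,n})\\
&=\sum_j|\Delta_j|^2\int_0^1\sum_{n\ge1}\zeta\big(2^nS_{j-\lceil\theta n\rceil,\,n}\big)\,d\theta .
\end{aligned}
$$
For fixed $j$ and $\theta$, the intervals $(j-\lceil\theta n\rceil,\ j-\lceil\theta n\rceil+n]$ increase with $n$. So the arguments of $\zeta$ at least double at each step, and the inner sum is at most $4/3+8$. ∎

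## 4. Proof of Theorem A

Fix a good point $x$ and a large $m$. Write $r=2^{-m}$, $V=V_m(x)$ and $\alpha_m=\alpha_{\mu_0}(x,r,V)$.

**Step 1: almost invariance.** Let $\psi$ be admissible and $J\ge0$. The Lasry–Lions regularization [LL] approximates a bounded $1$-Lipschitz function on $H$, within $\delta$, by a $1$-Lipschitz function with $C/\delta$-Lipschitz gradient. Apply it with $\delta=2^{-J}r$ and multiply by $\chi(|\cdot-x|/2r)$. This gives $\psi^*$, vanishing outside $B(x,2r)$, with
$$
|\psi-\psi^*|\le2^{-J}r,\qquad|\nabla\psi^*|\le C,\qquad\operatorname{Lip}\nabla\psi^*\le C2^J/r.
$$
Let $w\in V$ with $|w|\le2r$. Apply Lemma 2(b) to $\psi^*(\cdot+tw)$ and integrate over $0\le t\le1$. We obtain
$$
\Big|\int(\psi(z+w)-\psi(z))\,d\mu_0(z)\Big|\le C_x\,r\big(2^{-J}\mu_0(B(x,4r))+\Omega_J(x,m)\big).\tag{4}
$$

**Step 2: an invariant measure.** Let $\pi$ be the orthogonal projection onto $V$. Choose $\vartheta\ge0$ on $V$, supported in $B(0,r)$, with integral $1$ and $\operatorname{Lip}\vartheta\le Cr^{-k-1}$. Define $\nu$ by
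$$
\int\varphi\,d\nu=\int\!\!\int_V\vartheta(\pi(z-x))\,\varphi(z+w)\,dw\,d\mu_0(z).
$$
This measure is $V$-invariant and finite on bounded sets.

For admissible $\varphi$, put $\varphi_w(z)=\vartheta(\pi(z-x)-w)\varphi(z)$. Then $cr^k\varphi_w$ is admissible, $\varphi_w=0$ when $|w|>2r$, and
$$
\int\varphi\,d(\nu-\mu_0)=\int_V\int(\varphi_w(z+w)-\varphi_w(z))\,d\mu_0(z)\,dw.
$$
By (3) and (4), there is $L=L(x)\ge1$ such that, for all $J\ge0$ and with $\iota=\iota(x,m)$,
$$
\alpha_m\le L\Big(2^{-J}+\sum_{l\ge0}2^{-l}\big\langle|F^\iota_{m+J+l}-F^\iota_{m-b}|\big\rangle_{B(x,10r)}\Big).\tag{5}
$$

**Step 3: summation.** Suppose $\alpha_m>0$. Choose $J\ge1$ with $5L2^{-J}\le\alpha_m<10L2^{-J}$. The sum in (5) is then at least $4\cdot2^{-J}$. Since $\sum_l2^{-l/2}<4$, for some $l$ the $l$-th average is at least $h=2^{l/2-J}$.

Put $n=J+l+b$ and $a_l=2^{3l/2+b}$. Then $h=a_l2^{-n}$, and
$$
\Psi(\alpha_m)\le C_x\frac{4^{-J}}J\le C_x(1+l)2^{-l}\,\frac{h^2}n .
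$$
By Jensen's inequality, $\Phi(|F^\iota_{m-b+n}-F^\iota_{m-b}|/h)$ has average at least $1$ on $B(x,10r)$. Therefore
$$
\Psi(\alpha_m)\le C_x\langle U_m\rangle_{B(x,10\cdot2^{-m})},
$$
where
$$
U_m=\sum_\iota\sum_{l\ge0}(1+l)2^{-l}\sum_{n\ge1}\frac{(a_l2^{-n})^2}{n}\,\Phi\Big(\frac{|F^\iota_{m-b+n}-F^\iota_{m-b}|}{a_l2^{-n}}\Big).
$$
The functions $U_m$ do not depend on $x$. Lemma 3 and (2) give $\sum_m\int U_m\,d\sigma<\infty$.

A ball of radius $\rho$ in $\tilde X$ is a union of boundedly many Borel sets of diameter at most $\rho$. Hence $\int_{B(y,\rho)}\sigma(B(x,\rho))^{-1}d\sigma(x)\le C$. By Fubini,
$$
\int\sum_m\langle U_m\rangle_{B(x,10\cdot2^{-m})}\,d\sigma(x)\le C\sum_m\int U_m\,d\sigma<\infty.
$$
Since $\mu\ll\sigma$, Theorem A follows. ∎

## 5. Proof of Theorem B

Assume (1). Let $\mathcal R_j$ consist of the balls $R=B(p,2^{-j})$ with $p\in N_j$, and write $\ell_R=2^{-j}$. Define
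$$
D_j=\sum_\iota\sum_{l>-b}2^{-l}|F^\iota_{j+l}-F^\iota_{j+l-1}|,\qquad d_R=\langle D_j\rangle_{30R}\quad(R\in\mathcal R_j).
$$
By (2), Cauchy–Schwarz and the bounded overlap of the balls $30R$ at each level,
$$
\sum_j\sum_{R\in\mathcal R_j}d_R^2\,\mu_0(R)<\infty.\tag{6}
$$
Also $D_{j+1}\le2D_j$ and $\Omega_0(y,j)\le2\int_{B(y,10\cdot2^{-j})}D_j\,d\sigma$.

**Step 1: neighbouring averages.** Suppose that $y,y'\in X$ and
$$
|y-y'|\le3\cdot2^{-j},\quad j'\in\{j,j+1\},\quad y'\in R\in\mathcal R_j,\quad \bar f(y,j)\ge\kappa>0.
$$
Since $\tilde X\cap30R\subset Q(y,j)$, we have
$$
\sigma(30R)\le\kappa^{-1}\mu_0(Q(y,j))\le C\kappa^{-1}\mu_0(B(y',2^{-j})).
$$
Consequently
$$
\Omega_0(y,j)+\Omega_0(y',j')\le C\kappa^{-1}d_R\,\mu_0(B(y',2^{-j})).\tag{7}
$$
Apply Lemma 2(a) at both $(y,j)$ and $(y',j')$ to $G=\chi(2^{j-1}|\cdot-y'|)\,e$, where $e$ is any unit vector, and subtract. By (7),
$$
|\bar F(y,j)-\bar F(y',j')|\le C_1\kappa^{-1}d_R.\tag{8}
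$$

**Step 2: descending through scales.** Fix a good $x$ and put $\kappa=f(x)/4$. Take $m$ large, so that $\bar f(x,m)\ge2\kappa$. Let $r=2^{-m}$, $n\ge m$ and $\delta=2^{-n}$. For $y\in X\cap B(x,3r)$ put
$$
\Sigma(y)=\sum_{j=m}^n\ \sum_{R\in\mathcal R_j,\ y\in R}d_R.
$$
Suppose $\psi$ vanishes outside $B(y,6\delta)$, $|\nabla\psi|\le1$ and $\operatorname{Lip}\nabla\psi\le1/\delta$. We claim that for unit vectors $v\in V_m(x)$,
$$
\Big|\int\partial_v\psi\,d\mu_0\Big|\le C_x\,\Sigma(y)\,\mu_0(B(y,\delta)).\tag{9}
$$

If $2C_1\Sigma(y)>\kappa^2$, this follows from doubling. Otherwise apply (8) successively along the chain
$$
(x,m),\ (y,m),\ (y,m+1),\ \dots,\ (y,n).
$$
By induction, $\bar f\ge\kappa$ throughout, and the total change in $\bar F$ is at most $2C_1\kappa^{-1}\Sigma(y)\le\kappa$. In particular, $|v_i(x,m)-v_i(y,n)|\le C_x\Sigma(y)$. Now (9) follows from Lemma 2(b) and (7) at $(y,n)$.

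**Step 3: a function that detects $X$.** Let $\rho_a(z)=\int\chi(|z-y|/a)\,d\mu_0(y)$. Define $u=\rho_\delta/\rho_{4\delta}$ where $\operatorname{dist}(z,X)<2\delta$, and $u=0$ elsewhere. Then $u$ is $C^1$ and $0\le u\le1$. Moreover $u\ge c$ on $X$, and $u=0$ where $\operatorname{dist}(z,X)\ge\delta$.

Suppose $z\in B(x,2r)$ lies within $\delta$ of a point $y\in X$. Then $\rho_{4\delta}(z)\ge\mu_0(B(y,\delta))$. Applying (9) to both kernels gives
$$
|\partial_vu(z)|\le\frac{C_x}\delta\sum_{j=m}^n\sum_{R\in\mathcal R_j}d_R1_{2R}(z).
$$
At all other points of $B(x,2r)$ this bound is trivial.

Put $\beta_m=\beta_X(x,r,V_m(x))$ and suppose $\beta_m>0$. Choose $J\ge1$ so that $\varepsilon=2^{-J}$ satisfies $\varepsilon<\beta_m\le2\varepsilon$. Take $n=m+J$, so $\delta=\varepsilon r$. Test the definition of $\beta$ with $Y=(X\cap B(x,r))+V_m(x)$. This yields $y,z\in B(x,r)$ with
$$
y\in X,\qquad z-y\in V_m(x),\qquad\operatorname{dist}(z,X)>\delta.
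$$
Let $\Gamma$ be a path from $y$ to $z$ in $(y+V_m(x))\cap B(x,2r)$ made of at most two segments. Since $u(y)\ge c$ and $u(z)=0$, integration along $\Gamma$ gives
$$
\varepsilon r\le C_x\sum_{j=m}^{m+J}\ \sum_{R\in\mathcal R_j,\ 2R\cap\Gamma\ne\emptyset}d_R\,\ell_R.\tag{10}
$$

Put
$$
w_R(x,m)=\frac{\mu_0(R)}{\mu_0(B(x,2^{-m}))}\,1_{\{R\subset B(x,5\cdot2^{-m})\}}.
$$
By (1), each ball in (10) satisfies $(\ell_R/r)^s\le Cw_R(x,m)$. Moreover, for all $R$ and $m$,
$$
\int w_R(x,m)\,d\mu_0(x)\le C\mu_0(R).\tag{11}
$$

**Step 4: the case $k=1$.** Take $\Gamma=[y,z]$ and $\eta=(s-1)/2>0$. At level $j=m+J-i$ we have $\ell_R=2^i\varepsilon r$, and at most $Cr/\ell_R$ balls of this level occur in (10). So for a large integer $L=L(x)$, the terms with $d_R\le\varepsilon2^{-\eta i}/L$ contribute at most $\varepsilon r/2$ to the right side.

Discard those terms, divide by $\varepsilon r$, and multiply by $\varepsilon^{s+1}=\varepsilon2^{-is}(\ell_R/r)^s$. Then enlarge the right side by summing over all $J$. This gives
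$$
\beta_m^{s+1}\le C_x\sum_{J\ge1}\sum_{i=0}^J2^{-2\eta i}\sum_{R\in\mathcal R_{m+J-i}}2^{-J}d_R\,1_{\{2^{-J}<L2^{\eta i}d_R\}}\,w_R(x,m).
$$
Fix $L$, omit the factor $C_x$, sum over $m$ and integrate in $x$. The triple $(R,i,J)$ determines $m$, and
$$
\sum_J2^{-J}1_{\{2^{-J}<L2^{\eta i}d_R\}}\le2L2^{\eta i}d_R.
$$
By (6) and (11), the integral is at most
$$
CL\sum_{i\ge0}2^{-\eta i}\sum_Rd_R^2\mu_0(R)<\infty.
$$
There are only countably many $L$. Hence $\sum_m\beta_m^{s+1}<\infty$ at almost every good point.

**Step 5: the case $k\ge2$.** Choose a unit vector $e\in V_m(x)$ orthogonal to $z-y$. For $\theta$ uniform in $[0,1]$, let $\Gamma_\theta$ be the two-segment path through
$$
\tfrac12(y+z)+\tfrac\theta2|z-y|\,e.
$$
The probability $\pi_R$ that $\Gamma_\theta$ meets $2R$ is at most $C\ell_R/(\ell_R+\operatorname{dist}(R,\{y,z\}))$.

All these paths lie in one $2$-plane. So at a given level, at most $C4^a$ balls with $\pi_R>0$ lie within $2^a\ell_R$ of $\{y,z\}$, and only $0\le a\le J+C$ is relevant. Thus $\sum\pi_R^2\le CJ$ at each of the $J+1$ levels.

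Average (10) over $\theta$ and apply Cauchy–Schwarz. Since $s\ge2$ and $\ell_R\ge\varepsilon r$, we have $(\ell_R/r)^2\le\varepsilon^{2-s}(\ell_R/r)^s$. It follows that
$$
\varepsilon^s\le C_xJ^2\sum_{j=m}^{m+J}\sum_{R\in\mathcal R_j}d_R^2\,w_R(x,m).
$$
For $p>s$ this implies
$$
\beta_m^p\le C_x\sum_{J\ge1}J^22^{-(p-s)J}\sum_{j=m}^{m+J}\sum_{R\in\mathcal R_j}d_R^2\,w_R(x,m).
$$
Omit $C_x$, sum over $m$ and integrate. By (6) and (11), the result is at most
$$
C\sum_JJ^32^{-(p-s)J}\sum_Rd_R^2\mu_0(R)<\infty .
$$
This proves Theorem B. ∎

## 6. Proof of Theorem C

### 6.1. Common setup

Given $a\ge0$, choose $d\ge1$ and sets $\mathcal D_j\subset\{0,1\}^d$ with $|\mathcal D_1|\cdots|\mathcal D_j|=2^{\lfloor2aj\rfloor}$. Let
$$
K=\Big\{\sum_{j\ge1}4^{-j}y_j:\ y_j\in\mathcal D_j\Big\},
$$
and let $\mathfrak m$ be the measure given by independent uniform digits. A *level-$j$ cylinder* is obtained by fixing the first $j$ digits. These cylinders have measure comparable to $4^{-aj}$, diameter at most $C4^{-j}$, and mutual distance at least $\frac234^{-j}$. So $\mathfrak m$ is Ahlfors $a$-regular.

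Given integers $J_i\ge1$, put
$$
n_1=1,\quad n_{i+1}=n_i+2J_i+7,\quad \varepsilon_i=4^{-J_i},\quad r_i=4^{-n_i},\quad\delta_i=\varepsilon_ir_i.
$$
Below, $C_0$ is a large power of $2$ depending only on the dimensions.

We will use one observation. Suppose $X\subset\Lambda(K\times[0,1]^k)$ with $\Lambda$ bi-Lipschitz, and call the sets $\Lambda(\{y\}\times[0,1]^k)$ *leaves*.

**(★)** If $\beta_X(x,r,V)<\rho/r\le1/4$ and $z\in X\cap B(x,r/4)$, then the disc $\{z+w:w\in V,\ |w|\le r/2\}$ lies within $C\rho$ of the leaf through $z$.

Indeed, the disc lies within $2\rho$ of $X$. Choose $4^{-l}$ comparable to $\rho$ so that the unions of leaves over distinct level-$l$ cylinders are more than $4\rho$ apart. The disc is connected, so it stays near just one of these unions.

### 6.2. Bending the leaves

Let $A_i\subset K$ be a union of level-$(n_i+J_i)$ cylinders, and assume
$$
\sum_i\varepsilon_i^2\,\mathfrak m(A_i)\le1.\tag{12}
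$$
Define functions $h_i$ on $K\times[0,1]$, starting with $h_0=0$. On each *period* $[lr_i,(l+1)r_i]$, the function $h_{i-1}(y,\cdot)$ is affine. If its slope there has absolute value at most $1$, put
$$
h_i(y,t)=h_{i-1}(y,t)+\tfrac1{10}\,\varepsilon_i1_{A_i}(y)\operatorname{dist}(t,r_i\mathbb Z).
$$
On the other periods put $h_i=h_{i-1}$. The function $h_i(y,\cdot)$ depends only on the first $n_i+J_i$ digits of $y$.

The limit $h$ is $2$-Lipschitz in $t$. If $y,y'$ first differ at digit $l$, then
$$
|h(y,t)-h(y',t)|\le\sum_{\delta_i\le4^{-l}}\frac{\delta_i}{20}\le\frac{|y-y'|}{10}.\tag{13}
$$
Thus $\Lambda(y,t)=(y+h(y,t)e_1,\ t)$ is bi-Lipschitz with an absolute constant. Its image $X_1$ carries the Ahlfors $(a+1)$-regular measure $\Lambda_\#(\mathfrak m\otimes dt)$, and the leaves give an Alberti representation.

The increments of $\partial_th_i$ are orthogonal, so (12) gives $\|\partial_th_i\|_2^2\le1/100$. A slope of absolute value above $1$ never changes again. By Chebyshev's inequality, the set
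$$
G=\{(y,t):\ t\text{ is not dyadic and }|\partial_th_i(y,t)|\le1\text{ for all }i\}
$$
has measure at least $0.99$. If $(y,t)\in G$, then the first rule for $h_i$ applies on the period containing $t$, for every $y'$ in the level-$n_i$ cylinder of $y$.

### 6.3. Proof of (b)

Take $a=s-1$ and $X=X_1$. Let $A_i$ contain exactly one level-$(n_i+J_i)$ cylinder in each level-$n_i$ cylinder, so $\mathfrak m(A_i)\asymp\varepsilon_i^{s-1}$. Let the sequence $(J_i)$ take each sufficiently large value $J$ exactly $\lfloor4^{(s+1)J}/J^2\rfloor$ times. Then (12) holds, and $\sum\varepsilon_i^p=\infty$ for $p<s+1$.

Let $x=\Lambda(y,t)$ with $(y,t)\in G$. It suffices to show that $\beta^1(x,C_0r_i)\ge c\varepsilon_i$. Let $I$ be the period of length $r_i$ containing $t$. Choose $y'\in A_i$ in the level-$n_i$ cylinder of $y$.

Suppose $\beta_X(x,C_0r_i,V)<\theta\varepsilon_i/C_0$ with $\theta$ small. Apply (★) at the point of the leaf of $y'$ over the midpoint of $I$. A segment of length $C_0r_i$ centred there lies within $C\theta\delta_i$ of that leaf. The leaf is a $2$-Lipschitz graph, so the projection of the segment to the $t$-axis covers $I$. Hence $h(y',\cdot)$ is within $C\theta\delta_i$ of an affine function on $I$.

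However, its value at the midpoint of $I$ exceeds the mean of its endpoint values by exactly $\delta_i/20$, since the later increments vanish at these three points. So $\theta\ge c$. ∎

### 6.4. Proof of (a)

Take $d=1$, $a=1/2$ and $\mathcal D_j=\{0,1\}$. Let $A_i$ be the set where digit $n_i+J_i$ equals $1$. Put $X=X_1\times[0,1]^{k-1}\subset\mathbb R^{k+1}$, with the product measure $\mu$. The leaves of $X_1$ and the remaining coordinate segments give $k$ Alberti representations. They are independent, with $\phi$ the projection to the last $k$ coordinates.

We claim that, with $c$ depending only on $k$,
$$
\alpha^k(x,C_04^{-j})\ge c\varepsilon_i\qquad\big(x\in\Lambda(G)\times[0,1]^{k-1},\ \ n_i\le j<n_i+J_i\big).\tag{14}
$$

Let $x$ lie over $(y,t)\in G$ and put $\rho=4^{-j}$. Let $K'$ be the level-$j$ cylinder of $y$, and let $I'$ be the dyadic interval of length $\rho/2$ containing $t$. For $y'\in K'$, the function $h_i(y',\cdot)$ is affine on $I'$. Its slope is a number $b_0\in[-1,1]$ if $y'\notin A_i$, and $b_1=b_0\pm\varepsilon_i/10$ if $y'\in A_i$. Each of these two classes has half the measure of $K'$.

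Any $k$-plane $V$ contains a unit vector $(e',e'')$ of the plane of $X_1$. For some $q\in\{0,1\}$ we have $|e'-b_qe''|\ge\varepsilon_i/100$. Otherwise $|e''|<1/5$ and $|e'|<1/4$, which is impossible. Hence there is $w=(w',w'')\in V$ with
$$
|w|\le\rho/10,\qquad w'-b_qw''=u:=\varepsilon_i\rho/1000.
$$

Choose $l$ with $10u<4^{-l}\le40u$. Then $l>n_i+J_i$. Consider the points $y'\in K'$ of class $q$ whose digits $l+1,l+2,l+3$ all equal $1$. They have measure $\mathfrak m(K')/16$. For such $y'$, every $y''\in K$ satisfies
$$
y''-y'\le\tfrac13\,4^{-l-3}\qquad\text{or}\qquad y''-y'\ge\tfrac23\,4^{-l}.
$$

Let $t'$ lie in the middle third of $I'$, and put $t''=t'+w''\in I'$. Measure first coordinates relative to that of $\Lambda(y',t'')$. By (13), each point of $X_1$ with second coordinate $t''$ has offset at most $u/4$ or at least $6u$. On the other hand, $\Lambda(y',t')+w$ has offset in $[0.9u,1.1u]$, because
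$$
0\le h-h_i\le r_{i+1}=4^{-7}\varepsilon_i\delta_i\le u/10.
$$
The leaves are $2$-Lipschitz graphs, so this point is at distance at least $u/5$ from $X_1$.

We have found a subset of $X\cap B(x,C\rho)$, of measure at least $c\rho^{k+1/2}$, on which $\operatorname{dist}(\cdot+w,X)\ge u/5$. Put $r=C_0\rho$ and
$$
\varphi(z)=\min\{\operatorname{dist}(z,X),\ (r/2-|z-x|)_+\}.
$$
Both $\varphi$ and $\varphi(\cdot+w)$ are admissible, and they have the same integral against every $V$-invariant measure. Their $\mu$-integrals are $0$ and at least $cu\rho^{k+1/2}$, respectively. This proves (14).

It remains to choose $(J_i)$. The assumptions on $\Theta$ give $\limsup_J16^JJ\,\Theta(c4^{-J})=\infty$. For each $n\ge1$ choose $J$ with
$$
16^J\ge2^n,\qquad 16^JJ\,\Theta(c4^{-J})\ge2^n,
$$
and list it $\lfloor2^{-n}16^J\rfloor$ times. Then $\sum\varepsilon_i^2\le1$, so (12) holds, while $\sum_iJ_i\Theta(c\varepsilon_i)=\infty$. Together with (14), this proves (a). ∎

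### 6.5. Proof of (c)

Take $a=s-k$. Let $(J_i)$ take each value $J\ge1$ exactly $\lfloor4^{sJ}/J^2\rfloor$ times. Then
$$
\sum_i\varepsilon_i^s<\infty,\qquad\sum_iJ_i\varepsilon_i^s=\infty.
$$

Expand points of $K\times[0,1]^k$ in base $4$, with $j$-th digit in $\mathcal D_j\times\{0,1,2,3\}^k$. For each $i$, forbid one word in positions $n_i+1,\dots,n_i+J_i$. This word has probability $\pi_i\asymp\varepsilon_i^s$. Let $X$ be the compact set of points with an expansion that avoids all forbidden words, and let $\mu=(\mathfrak m\otimes\mathcal L^k)|_X$.

A box determined by an allowed initial word retains at least the fraction $(1-4^{-k})\prod_i(1-\pi_i)>0$ of its measure. So $\mu$ is Ahlfors $s$-regular with support $X$. Fubini's theorem gives $k$ independent Alberti representations.

Let $l_i(x)<J_i$ be the number of initial digits of the $i$-th block of $x$ that agree with the forbidden word. Under normalized $\mu$ the variables $l_i$ are independent, and $\mathbb P(l_i=l)\asymp4^{-sl}$ for $0\le l<J_i$. We claim that
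$$
\beta^k(x,r)\ge c\,4^{l_i-J_i}\qquad\text{for }r=C_04^{-n_i-l_i}.\tag{15}
$$

The level-$(n_i+l_i)$ box of $x$ contains a removed box $K'\times Q$, where $Q$ is a cube of side $\delta_i$. A sibling box $K'\times Q'$ contains a point $z=(y',t')\in X$. Suppose $\beta_X(x,r,V)<\theta\delta_i/r$ with $\theta$ small. By (★), the $V$-disc of radius $r/2$ about $z$ lies within $C\theta\delta_i$ of $\{y'\}\times\mathbb R^k$.

Thus $V$ is a graph of small slope over $\mathbb R^k$, and the disc passes within $C\theta\delta_i$ of $(y',\text{centre of }Q)$. That point is at distance at least $\delta_i/2$ from $X$, whereas the disc lies within $2\theta\delta_i$ of $X$. Hence $\theta\ge c$, which proves (15).

The variables $Z_i=4^{s(l_i-J_i)}$ are independent, lie in $[0,1]$, and satisfy $\mathbb EZ_i\asymp J_i\varepsilon_i^s$. Their means are not summable, so $\sum Z_i=\infty$ almost surely. The scales in (15) are distinct for distinct $i$, and (c) follows. ∎
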